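\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb}
\usepackage[margin=29mm]{geometry}
\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}\newcommand{\N}{\mathbb N}\newcommand{\T}{\mathbb T}
\newcommand{\PP}{\mathbb P}\newcommand{\EE}{\mathbb E}\newcommand{\e}{\mathrm e}\newcommand{\dd}{\,\mathrm d}
\newcommand{\HH}{\mathcal H}\newcommand{\DD}{\mathcal D}\newcommand{\Leb}{\mathcal L}
\newcommand{\supp}{\operatorname{supp}}\newcommand{\Lim}{\operatorname{Lim}}\newcommand{\Tr}{\operatorname{Tr}}\newcommand{\Ch}{\operatorname{Ch}}
\newtheorem{theorem}{Theorem}[section]\newtheorem{lemma}[theorem]{Lemma}\newtheorem{proposition}[theorem]{Proposition}\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\title{The polar of the sets of uniqueness is not Borel}
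\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We prove that the measures on the circle which annihilate all compact sets of uniqueness do not form a Borel set, or even an analytic one. With each tree on the integers we associate, continuously, a probability measure annihilating all $H^{(d)}$-sets. This measure annihilates all sets of uniqueness when the tree is well-founded, and is carried by countably many of them otherwise. We also prove that the limit distributions of a measure do not determine whether it annihilates all sets of uniqueness. Our measures are mixtures of Riesz products, driven by a percolation with random parameters. The main step is a unique continuation theorem in these parameters. It rests on comparing the approximation of an absolutely convergent series by $K$ terms with the accuracy to which $K$ characters can locate a parameter.
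\end{abstract}
\maketitle

\section{Introduction}
A positive measure on $\T=\R/\Z$ vanishes on all compact sets of extended uniqueness exactly when its Fourier coefficients tend to zero. We show that the measures vanishing on all compact sets of uniqueness have no comparable description. Let $P(\T)$ be the space of Borel probability measures with the weak-star topology. The \emph{polar} of a family $\mathcal A$ of compact subsets of $\T$ is
\[
\mathcal A^\perp=\{\mu\in P(\T):\mu(E)=0\text{ for all }E\in\mathcal A\}.
\]
The family $U$ consists of the compact sets $E$ such that only the zero trigonometric series converges to zero everywhere outside $E$. The family $U_0$ consists of the compact sets carrying no Rajchman probability measure, that is, none whose Fourier coefficients tend to zero.

Write $\e(x)=\exp(2\pi ix)$. For $n\in\Z^d$, let $n_*\nu$ be the image of a measure $\nu$ under the map $x\mapsto nx$ from $\T$ to $\T^d$.

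\begin{definition}\label{def:H}
Call $(n^j)$ in $\Z^d$ \emph{quasi-independent} if $|m\cdot n^j|\to\infty$ for each nonzero $m\in\Z^d$. A compact set $E$ is an $H^{(d)}$-set if, for some such sequence, the sets $n^jE$ all miss one nonempty open subset of $\T^d$. Let $\HH=\bigcup_dH^{(d)}$. A \emph{limit distribution} of $\mu\in P(\T)$ is a weak-star limit of $n^j_*\nu$, where $\nu\ll\mu$ is a probability measure and $(n^j)$ is quasi-independent in some $\Z^d$. The set of all of them is $\Lim(\mu)$.
\end{definition}

Lyons \cite{Ly85} showed that $U_0^\perp$ is the set of Rajchman probability measures. The classical inclusions $\HH\subset U\subset U_0$ give
\[
U_0^\perp\subset U^\perp\subset\HH^\perp .
\]
The two ends differ by \cite{Ly87}. Kaufman \cite{Ka92} proved that the first inclusion is strict, and Vlas\'ak \cite{V} recently proved that the second is. Both ends have simple descriptions. The set $U_0^\perp$ is Borel, and $\mu\in U_0^\perp$ exactly when all its limit distributions are Lebesgue measures. Likewise, $\mu\in\HH^\perp$ exactly when they all have full support. Kechris and Lyons \cite{KLy} showed that the polars of the $H^{(1)}$-sets and of the Dirichlet sets are coanalytic and not Borel.

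None of this tells us whether the middle class can be described. Nor does the theorem of Solovay and Kaufman that $U$ itself is not Borel (see \cite{KL}): the family $U_0$ is not Borel either, yet its polar is. Our main result settles the question.

\begin{theorem}\label{thm:main}
There is a continuous map $\mathfrak m$ from the space of trees on $\N$ to $P(\T)$, with values in $\HH^\perp$, such that:
\begin{enumerate}
\item[(i)] if $T$ is well-founded, then $\mathfrak m(T)\in U^\perp$;
\item[(ii)] if $T$ has an infinite branch, then $\mathfrak m(T)$ is carried by a countable union of sets in $U$.
\end{enumerate}
Hence $U^\perp$ is not analytic, and in particular not Borel. More precisely, every analytic set containing $U^\perp$ contains a member of $\HH^\perp$ that is carried by countably many sets of uniqueness.
\end{theorem}

Thus no Borel condition recognizes $U^\perp$, even among the measures annihilating every $H^{(d)}$-set. The theorem contains both separations quoted above: Kaufman's because $U_0^\perp$ is Borel, and Vlas\'ak's by (ii). Our proof uses neither of them.

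The construction treats a whole range of polars at once. A compact set $E$ is a \emph{Dirichlet set} if $\liminf_{n\to\infty}\sup_{x\in E}|\e(nx)-1|=0$. The family $U_1\supset U$ is recalled in Section~\ref{sec:tools}.

\begin{theorem}\label{thm:range}
If $\mathcal A\subset U_1$ contains all Dirichlet sets, then $\mathcal A^\perp$ is $\mathbf\Pi^1_1$-hard. If $\mathcal A$ is also analytic, then $\mathcal A^\perp$ is $\mathbf\Pi^1_1$-complete. In particular, $\HH^\perp$ and all $(H^{(d)})^\perp$ are $\mathbf\Pi^1_1$-complete.
\end{theorem}

A criterion in terms of limit distributions, such as the one for $\HH^\perp$, need not be Borel. The third theorem excludes these criteria as well.

\begin{theorem}\label{thm:lim}
There are $\mu\in U^\perp$ and $\widetilde\mu\in P(\T)\setminus U^\perp$ with $\Lim(\mu)=\Lim(\widetilde\mu)$.
\end{theorem}

Our measures are mixtures of Riesz products. Each node $i$ of the tree carries a trigonometric polynomial $W_i$, placed at very large frequencies, and a random parameter $p_i$ close to one. Each child of $i$ is kept with probability $p_i$, and the product is taken over the nodes that remain connected to the root. An infinite branch survives with positive probability. We choose the $W_i$ so that the product along it lives on sets of uniqueness (Section~\ref{sec:blocks}).

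In a well-founded tree, every weak limit of characters at infinity is divisible by some $p_i$ (Section~\ref{sec:limits}). A set of uniqueness of positive measure would then give a power series in the $p_i$, with coefficients depending on the point $x$, which vanishes with positive probability although its constant term does not. The difficulty is that $x$ carries information about the parameters, so they cannot be varied with $x$ held fixed. Section~\ref{sec:continuation} overcomes this by comparing two rates. An absolutely convergent series is approximated by $K$ of its terms with error $o(K^{-1/2})$, whereas $K$ terms cannot locate $p_i$ more accurately than a constant multiple of $K^{-1/2}$.

The closest earlier results are \cite{Ka92} and \cite{KLy}. For a tree of height one, Corollary~\ref{cor:mult} is a version of Kaufman's theorem, and we claim no novelty for that case. Averaging Riesz products over a parameter and exploiting analytic dependence on it is a device from the theory of sets of multiplicity; see \cite{Ka73}. Riesz products were used to compare polars in \cite{Ly87}, and the full-support route to $\HH^\perp$ is the one followed in \cite{V}. The approximation by $K$ terms is Maurey's sampling argument \cite{Pi}. The sum of maximal likelihoods in Lemma~\ref{lem:locate} is familiar from universal coding \cite{Sh}. We do not determine the exact complexity of $U^\perp$; see Remark~\ref{rem:open}.

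\section{Conventions and standard tools}\label{sec:tools}
\subsection{Fourier duality}
We put $\N=\{1,2,\ldots\}$ and denote Lebesgue measure on $\T^d$ by $\Leb^d$. For a measure or a density on $\T^d$ we use $\widehat\nu(m)=\int\e(m\cdot y)\dd\nu(y)$. The degree of a trigonometric polynomial is the largest value of $|m|_\infty$ on its spectrum. The algebra $A(\T^d)$ consists of the series $f=\sum c_m\e(m\cdot y)$ with $\|f\|_A=\sum|c_m|<\infty$.

The algebra $A=A(\T)\simeq\ell^1$ is the dual of the space of pseudofunctions, which is isomorphic to $c_0$. A sequence in $A$ converges weak-star exactly when it is bounded and its coefficients converge. By the Banach--Dieudonn\'e theorem, a weak-star sequentially closed subspace of $A$ is weak-star closed.

For compact $E$, let $I(E)$ be the ideal of functions in $A$ vanishing on $E$, and $J(E)$ the ideal of those vanishing near $E$. It is classical that $E\in U$ if and only if no nonzero pseudofunction annihilates $J(E)$; see \cite{KL}. By definition, $E\in U_1$ if no nonzero pseudofunction annihilates $I(E)$. Hence $U\subset U_1$.

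For a Lipschitz function $v$ on $\T$ and $M\in\N$, splitting the spectrum at $M$ and applying Cauchy--Schwarz gives
\begin{equation}\label{eq:lip}
\|v\|_A\le(2M+1)^{1/2}\|v\|_\infty+M^{-1/2}\|v'\|_\infty .
\end{equation}
The Fej\'er kernel $F_M$ has coefficients $(1-|m|/(M+1))_+$. The bound $F_M(y)\le\min(M+1,(M+1)^{-1}y^{-2})$ for $|y|\le1/2$ yields
\begin{equation}\label{eq:fejer}
\int|\e(y)-1|F_M(y)\dd y=O(M^{-1}\log M).
\end{equation}

\subsection{Trees}
A tree is a nonempty set of finite sequences from $\N$ that is closed under initial segments. The trees form a closed subset $\Tr$ of $\{0,1\}^{\N^{<\N}}$. A tree is well-founded if it has no infinite branch. The set of well-founded trees is $\mathbf\Pi^1_1$-complete, hence not analytic \cite[Sections 27.A and 32.B]{Ke}.

Enumerate $\N^{<\N}$ by $0,1,2,\ldots$ so that each sequence follows its proper initial segments, and identify each \emph{node} with its number. The root is $0$. A node $u\ge1$ has a parent $u^-<u$, and each node $i$ has an infinite set $\Ch(i)$ of children. We write $u\preceq v$ if $u$ is an initial segment of $v$.

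\section{Riesz products over a tree}\label{sec:riesz}
\subsection{Digit expansions}
A \emph{block} is a nonnegative trigonometric polynomial of integral one on some torus. Fix blocks $W_i$ on $\T^{D_i}$, $i\in\N$, and a nondecreasing sequence of integers $R_i\ge\max(i,\deg W_i)$. Sections~\ref{sec:riesz}--\ref{sec:continuation} apply to every such choice.

Put $L_i=(i+1)^{2i+2}$. A \emph{place} is a pair $(i,l)$ with $1\le l\le D_i$. Order the places lexicographically and choose positive integers
\begin{equation}\label{eq:lac}
q_{i,l}>L_iR_i\Bigl(1+\sum_{(i',l')<(i,l)}q_{i',l'}\Bigr),\qquad q_i=(q_{i,1},\ldots,q_{i,D_i}).
\end{equation}
Let $\DD$ be the set of finitely supported families $a=(a_i)_{i\in\N}$ with $a_i\in\Z^{D_i}$ and $|a_i|_\infty\le R_i$. We write
\[
[a]=\sum_ia_i\cdot q_i,\qquad \supp a=\{i:a_i\ne0\},\qquad a_{\ge K}=(a_i)_{i\ge K}.
\]

\begin{lemma}\label{lem:sep}
Let $a^1,\ldots,a^r\in\DD$, $\lambda_1,\ldots,\lambda_r\in\Z$ and $K\in\N$. If $\sum|\lambda_j|\le L_K$ and $|\sum\lambda_j[a^j]|\le L_K$, then $\sum\lambda_ja^j_{\ge K}=0$.
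\end{lemma}
\begin{proof}
Suppose that the last nonzero entry of $\sum\lambda_ja^j$ is at a place $(i,l)$ with $i\ge K$. All its entries are then at most $L_KR_i\le L_iR_i$ in modulus. By \eqref{eq:lac}, $|\sum\lambda_j[a^j]|>L_i\ge L_K$, a contradiction.
\end{proof}
In particular, $a\mapsto[a]$ is injective on $\DD$, and
\begin{equation}\label{eq:far}
|b\cdot q_i|>L_i\qquad(b\in\Z^{D_i},\ 0<|b|_\infty\le R_i).
\end{equation}

\begin{lemma}\label{lem:rank}
Let $d\le K$ and $n\in\Z^d$. Consider all $a\in\DD$ such that $|[a]-m\cdot n|\le K$ for some $m\in\Z^d$ with $|m|_\infty\le K$. Their tails $a_{\ge K}$ span a real vector space of dimension at most $d$.
\end{lemma}
\begin{proof}
Take $d+1$ such families $a^j$, with corresponding vectors $m^j$. Cramer's rule gives integers $\lambda_j$, not all zero, with $\sum\lambda_jm^j=0$ and $|\lambda_j|\le d!K^d\le K^{2K}$. Both $\sum|\lambda_j|$ and $|\sum\lambda_j[a^j]|$ are at most $K(K+1)K^{2K}\le L_K$. Apply Lemma~\ref{lem:sep}.
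\end{proof}

For $\Lambda\subset\N$, the probability densities $\prod_{i\in\Lambda,\,i\le N}W_i(q_ix)$ converge weak-star to a Riesz product $\rho_\Lambda\in P(\T)$. Indeed, injectivity of $a\mapsto[a]$ shows that each Fourier coefficient is eventually constant in $N$. The coefficients of $\rho_\Lambda$ vanish outside $[\DD]=\{[a]:a\in\DD\}$, and
\begin{equation}\label{eq:riesz}
\widehat\rho_\Lambda([a])=w(a)\,1_{\{\supp a\subset\Lambda\}},\qquad w(a)=\prod_i\widehat W_i(a_i).
\end{equation}
Thus $\rho_\Lambda$ depends continuously on $\Lambda$. If $i\in\Lambda$ and $\chi$ is a trigonometric polynomial on $\T^{D_i}$ of degree at most $R_i$, then
\begin{equation}\label{eq:marg}
\int\chi(q_ix)\dd\rho_\Lambda(x)=\int\chi W_i\dd\Leb^{D_i}.
\end{equation}

\subsection{Percolation with random parameters}
Let $p_i$, $i\ge0$, be independent, with $p_i$ uniform on
\[
I_i=[1-2^{-i-1},\,1-2^{-i-2}].
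\]
Given $p=(p_i)$, let $\xi_u\in\{0,1\}$, $u\ge1$, be independent, with $\xi_u=1$ having probability $p_{u^-}$. For finite $\sigma\subset\N$ put $\xi^\sigma=\prod_{u\in\sigma}\xi_u$. For $T\in\Tr$ let
\[
\Lambda=\Lambda_T(\xi)=\{v\in T\setminus\{0\}:\xi_u=1\text{ whenever }0\ne u\preceq v\}.
\]
Given $(p,\xi)$, let $x\in\T$ have law $\rho_\Lambda$. We denote the joint law of $(p,\xi,x)$ by $\PP$, and the law of $x$ by $\mu_T$. Thus $\mu_T(B)=\EE\rho_\Lambda(B)$ for Borel sets $B$.

For $a\in\DD$, let $\tau(a)$ be the set of nodes $u\ne0$ with $u\preceq v$ for some $v\in\supp a$. Then \eqref{eq:riesz} becomes
\begin{equation}\label{eq:cond}
\EE\bigl[\e([a]x)\mid p,\xi\bigr]=\widehat\rho_\Lambda([a])=w(a)\,1_{\{\supp a\subset T\}}\,\xi^{\tau(a)}.
\end{equation}
Each coefficient of $\mu_T$ is therefore locally constant in $T$, so $T\mapsto\mu_T$ is continuous.

\section{Weak limits of characters}\label{sec:limits}
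A \emph{monomial} is a function $\e(rx)\xi^\sigma p^k$, where $r\in\Z$, $\sigma\subset\N$ is finite, $k=(k_i)_{i\ge0}$ is a finitely supported family of nonnegative integers, and $p^k=\prod p_i^{k_i}$. We call it \emph{proper} if $k\ne0$. The next lemma is the only step in which well-foundedness is used directly.

\begin{lemma}\label{lem:char}
Let $T$ be well-founded. Suppose that $|n_j|\to\infty$ and that $\e(n_jx)\to\phi$ weakly in $L^2(\PP)$. Then $\phi=c\psi$, where $|c|\le1$ and $\psi$ is a proper monomial.
\end{lemma}
\begin{proof}
We may assume $\phi\ne0$, and we pass to subsequences freely. The test functions $h(p,\xi)\e(mx)$, with $m\in\Z$ and $h$ a bounded function of finitely many variables, span a dense subspace of $L^2(\PP)$. We have
\begin{equation}\label{eq:test}
\EE[h\,\e((n_j+m)x)]=\EE[h\,\widehat\rho_\Lambda(n_j+m)].
\end{equation}
For some $h$ and some $m=m_0$, the limit of \eqref{eq:test} is nonzero. By \eqref{eq:cond}, we may assume that $n_j+m_0=[a^j]$, that $\tau(a^j)\subset T$, and that $\inf_j\EE\xi^{\tau(a^j)}>0$.

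\emph{Separating a fixed part.} Since $p_i\le1-2^{-i-2}$, the last inequality bounds $|\tau(a^j)\cap\Ch(i)|$ uniformly in $j$, for each fixed $i$. We may assume that the sets $\tau(a^j)$ converge pointwise. Their limit, together with the root, is a finitely branching subtree of $T$. It is finite by K\"onig's lemma.

We may also assume that each $a^j_i$ is eventually constant in $j$. The limit family $a$ is then finitely supported. For large $j$, the family $b^j=a^j-a$ lies in $\DD$, and it is nonzero because $|n_j|\to\infty$. Moreover $\min\supp b^j\to\infty$, and $n_j=r+[b^j]$ with $r=[a]-m_0$.

Along a further subsequence, $\tau(b^j)$ is the disjoint union of a fixed finite set $\sigma$ and a nonempty set $\tau_j$ with $\min\tau_j\to\infty$. We may assume that $k_i=|\tau_j\cap\Ch(i)|$ is independent of $j$ for each $i\in\sigma\cup\{0\}$. Put $k_i=0$ for other $i$. The parent of $\min\tau_j$ lies in $\sigma\cup\{0\}$, so $k\ne0$.

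\emph{Computing the limit.} Fix $m\in\Z$. For all large $j$,
\begin{equation}\label{eq:factor}
\widehat\rho_\Lambda(r+m+[b^j])=\widehat\rho_\Lambda(r+m)\,\widehat\rho_\Lambda([b^j]).
\end{equation}
If $r+m\in[\DD]$, this follows from \eqref{eq:riesz}, because the two expansions eventually have disjoint supports. Suppose that $r+m\notin[\DD]$. Choose $K$ with $L_K\ge|r+m|$, and let $\min\supp b^j\ge K$. If $r+m+[b^j]=[b]$ with $b\in\DD$, then Lemma~\ref{lem:sep} gives $b_{\ge K}=b^j_{\ge K}$. Hence $b-b^j\in\DD$ and $r+m=[b-b^j]$, a contradiction. So both sides of \eqref{eq:factor} vanish.

By \eqref{eq:factor} and \eqref{eq:cond}, the quantity \eqref{eq:test} equals
$w(b^j)\,\EE[h\,\widehat\rho_\Lambda(r+m)\,\xi^\sigma\xi^{\tau_j}]$.
The factor $h\,\widehat\rho_\Lambda(r+m)\xi^\sigma$ involves a fixed finite set of variables, whose indices are eventually below $\min\tau_j$. Integrating out the $\xi_u$ with $u\in\tau_j$ replaces $\xi^{\tau_j}$ by $\prod_{u\in\tau_j}p_{u^-}$. This is $p^k$ times a product of powers of the $p_u$, $u\in\tau_j$. The latter product is independent of the other factors. Its expectation $c_j\in[0,1]$ does not depend on $h$ or $m$. For large $j$ we obtain
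\[
\EE[h\,\e((n_j+m)x)]=w(b^j)c_j\,\EE[h\,\e((r+m)x)\xi^\sigma p^k].
\]
Take a subsequence on which $w(b^j)c_j\to c$. Then $\phi=c\,\e(rx)\xi^\sigma p^k$.
\end{proof}

\begin{proposition}\label{prop:series}
Let $T$ be well-founded and let $f_j\to f$ weak-star in $A$. Then a subsequence of $f_j(x)$ converges weakly in $L^2(\PP)$ to a function
\begin{equation}\label{eq:Phi}
\Phi(p,\xi,x)=f(x)+\sum_\psi c_\psi\psi,\qquad\sum_\psi|c_\psi|<\infty,
\end{equation}
where $\psi$ runs over the proper monomials.
\end{proposition}
\begin{proof}
We may assume $f=0$. The unit ball of $L^2(\PP)$ is compact and metrizable in the weak topology. In its product with the one-point compactification $\Z\cup\{\infty\}$, let $X$ be the closure of the set of points $(\e(nx),n)$. Placing the $n$th coefficient of $f_j$ at the $n$th point defines a complex measure on $X$ of total variation $\|f_j\|_A$. A subsequence of these measures converges weak-star to a measure $\lambda$. Along it,
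\[
\EE[hf_j]\longrightarrow\int_X\EE[h\phi]\dd\lambda(\phi,n)\qquad(h\in L^2(\PP)).
\]
The points $(\e(nx),n)$ are isolated and the coefficients of $f_j$ tend to zero, so $\lambda$ gives these points no mass. By Lemma~\ref{lem:char}, the rest of $X$ is covered by the countably many discs $\{(c\psi,\infty):|c|\le1\}$, with $\psi$ proper. Partition it into Borel sets $X_\psi$ contained in these discs, and put $c_\psi=\int_{X_\psi}c\dd\lambda$.
\end{proof}

\section{Unique continuation in the parameters}\label{sec:continuation}
\subsection{Locating a parameter}
Let $T$ be any tree. Fix a node $i\ge0$ and put $p'=(p_j)_{j\ne i}$. Let $K\in\N$ and $n\in\Z^K$, and let $\sigma_1,\ldots,\sigma_K\subset\N$ be finite. On an extension of the probability space, take $\eta\in\T^K$ independent of $(p,\xi,x)$, with independent coordinates of density $F_K$. We observe
\begin{equation}\label{eq:V}
V=(Y,\xi^{\sigma_1},\ldots,\xi^{\sigma_K},p'),\qquad Y=nx+\eta.
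\end{equation}

\begin{lemma}\label{lem:locate}
Suppose that the sets $\mathcal E(v)\subset I_i$ have Lebesgue measure at most $\lambda$, and that $\{(v,t):t\in\mathcal E(v)\}$ is Borel. Then
\[
\PP\bigl(p_i\in\mathcal E(V)\bigr)\le C_i\lambda\sqrt K+K^{-1},
\]
where $C_i$ depends only on $i$.
\end{lemma}
\begin{proof}
We show that $V$ tells no more about $p_i$ than $O(K)$ independent tosses of a coin of bias $p_i$.

\emph{The law of the observation.} Let $\zeta$ consist of $p'$ and the $\xi_u$ with $u\notin\Ch(i)$. It is independent of $p_i$. Given $(p_i,\zeta)$, the $\xi_u$ with $u\in\Ch(i)$ are independent Bernoulli variables of parameter $p_i$.

Given $(p,\xi)$, the law of $Y$ has Fourier coefficients $\widehat\rho_\Lambda(m\cdot n)\prod_l\widehat F_K(m_l)$, $m\in\Z^K$. Let $\DD_0$ be the finite set of $a\in\DD$ such that $[a]=m\cdot n$ for some $m$ with $|m|_\infty\le K$. Put
\[
\mathcal C=\{\tau(a)\cap\Ch(i):a\in\DD_0\}\cup\{\sigma_l\cap\Ch(i):l\le K\}.
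\]
By \eqref{eq:cond}, the conditional law of $V$ given $(p,\xi)$ is determined by $\zeta$ and the products $\xi^\Delta$, $\Delta\in\mathcal C$.

\emph{Evaluating the products.} We read values $\xi_u$, $u\in\Ch(i)$, one at a time. Call $\Delta\in\mathcal C$ alive if no zero has yet been read in it. While some alive set contains an unread node, choose such a set and such a node by a fixed rule, and read that node. When this procedure stops, every $\xi^\Delta$ is known.

We claim that it reads fewer than $3K$ zeros. Let $u_1,u_2,\ldots$ be the nodes giving zeros, in the order read, and let $\Delta_1,\Delta_2,\ldots$ be the sets chosen with them. Then
\[
u_j\in\Delta_j,\qquad u_j\notin\Delta_{j'}\quad(j'>j).
\]
The sets $\Delta_j$ are thus distinct, and at most $K$ of them have the form $\sigma_l\cap\Ch(i)$. Fewer than $K$ of the nodes $u_j$ are smaller than $K$. For each remaining $j$, write $\Delta_j=\tau(a^j)\cap\Ch(i)$ with $a^j\in\DD_0$, and choose $v_j\succeq u_j$ with $a^j_{v_j}\ne0$. Then $v_j\ge K$. For each later remaining index $j'$ we have $a^{j'}_{v_j}=0$, since otherwise $u_j\in\Delta_{j'}$. Hence the tails $a^j_{\ge K}$ are linearly independent. By Lemma~\ref{lem:rank} there are at most $K$ of them, which proves the claim.

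\emph{Summing the likelihoods.} After the procedure stops, go on reading the unread children in increasing order. Put $Q=6K\cdot2^{i+2}$, and let $\beta\in\{0,1\}^Q$ be the first $Q$ values read. Each node read is new and is determined by the previous values. Hence, given $(p_i,\zeta)$, the entries of $\beta$ are independent Bernoulli variables of parameter $p_i$.

Conditionally on $p_i$, the number of zeros in $\beta$ has mean at least $6K$ and variance at most its mean. By Chebyshev's inequality, $\beta$ has at least $3K$ zeros except with probability at most $1/K$. Let $\mathcal G$ be the set of such strings. If $\beta\in\mathcal G$, the procedure has stopped within $Q$ steps. The conditional law of $V$ given $(p,\xi)$ is then a probability measure $\pi_{\zeta,\beta}$ depending only on $\zeta$ and $\beta$. Writing $|b|$ for the number of ones in $b$, we get
\begin{align*}
\PP\bigl(\beta\in\mathcal G,\ p_i\in\mathcal E(V)\bigr)
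&=\frac1{|I_i|}\sum_{b\in\mathcal G}\EE\int\!\!\int_{\mathcal E(v)}t^{|b|}(1-t)^{Q-|b|}\dd t\dd\pi_{\zeta,b}(v)\\
&\le\frac\lambda{|I_i|}\sum_{z=0}^Q\max_{t\in I_i}\binom Qzt^z(1-t)^{Q-z}.
\end{align*}
Each binomial probability is $O((Qt(1-t))^{-1/2})$. The right-hand side is therefore at most $C_i\lambda\sqrt K$.
\end{proof}

\subsection{Vanishing of derivatives}
Let $\Phi$ be a series of monomials with absolutely summable coefficients. We differentiate it with respect to the $p_i$, keeping $\xi$ and $x$ fixed. Each $I_i$ is a compact subset of $(0,1)$. For a fixed finitely supported multi-index $\alpha$, the functions $\partial^\alpha p^k$ are therefore bounded uniformly in $k$, and $\partial^\alpha\Phi$ can be computed term by term.

\begin{lemma}\label{lem:derivative}
Let $\Psi=\partial^\alpha\Phi$ and $i\ge0$. Then $\partial_i\Psi=0$ almost everywhere on $\{\Psi=0\}$.
\end{lemma}
\begin{proof}
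After multiplying $\Psi$ by a positive constant, we can write
\[
\Psi=\sum_{s\ge1}c_s\psi_s,\qquad\psi_s=\e(r_sx)\xi^{\sigma_s}h_s(p),\qquad c_s\ge0,\quad\sum c_s\le1,
\]
where $|h_s|$, $|\partial_ih_s|$ and $|\partial_i^2h_s|$ are at most one. Fix $0<\gamma<1/4$. It suffices to show that the event $\mathcal Z=\{\Psi=0,\ |\partial_i\Psi|\ge3\gamma\}$ is null.

\emph{Approximation by $K$ terms.} Let $0<\delta<1$. Choose $N$ with $\delta'=\sum_{s>N}c_s\le\delta$, and let $K\ge2N$. Keep the first $N$ terms of $\Psi$. If $\delta'>0$, replace the rest by $\delta'$ times the average of $K-N$ functions $\psi_s$, drawn independently with probabilities $c_s/\delta'$, $s>N$. At each point, the errors in $\Psi$ and in $\partial_i\Psi$ each have mean zero and variance at most $2\delta^2/K$.

By Fubini's theorem, there is a sum $\Psi_K=\sum_{l\le K}c'_l\psi_{s_l}$, with $c_l'\ge0$ and $\sum c'_l\le1$, such that
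\[
\EE|\Psi-\Psi_K|+\EE|\partial_i\Psi-\partial_i\Psi_K|\le4\delta K^{-1/2}.
\]
Form the observation \eqref{eq:V} with $n=(r_{s_l})_{l\le K}$ and the sets $\sigma_{s_l}$. Put
\[
G(t)=\sum_{l\le K}c'_l\,\e(Y_l)\,\xi^{\sigma_{s_l}}h_{s_l}(t,p')\qquad(t\in I_i),
\]
where $t$ takes the place of $p_i$. The function $G$ is determined by $V$, and $|G''|\le1$. By \eqref{eq:fejer}, for all large $K$,
\begin{equation}\label{eq:approx}
\EE|\Psi-G(p_i)|+\EE|\partial_i\Psi-G'(p_i)|\le5\delta K^{-1/2}.
\end{equation}

\emph{A small set containing the parameter.} Put $\varepsilon=\sqrt{\delta/K}$, take $K$ so large that $\varepsilon\le\gamma$, and let
\[
\mathcal E(V)=\{t\in I_i:|G(t)|\le\varepsilon,\ |G'(t)|\ge2\gamma\}.
\]
Markov's inequality and \eqref{eq:approx} give $\PP(\mathcal Z)\le5\sqrt\delta+\PP(p_i\in\mathcal E(V))$.

Divide $I_i$ into at most $1/\gamma$ intervals of length at most $\gamma$. If one of them contains a point $t_0\in\mathcal E(V)$, then $|G'-G'(t_0)|\le\gamma$ on it. Thus $|G(t)-G(t')|\ge\gamma|t-t'|$ there, and its intersection with $\mathcal E(V)$ has diameter at most $2\varepsilon/\gamma$. So $\mathcal E(V)$ has measure at most $2\varepsilon/\gamma^2$. Lemma~\ref{lem:locate} now gives
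\[
\PP(\mathcal Z)\le5\sqrt\delta+2C_i\gamma^{-2}\sqrt\delta+K^{-1}.
\]
Let $K\to\infty$ and then $\delta\to0$.
\end{proof}

\begin{theorem}\label{thm:closed}
Let $T$ be well-founded, let $B\subset\T$ be Borel, and let $f_j\to f$ weak-star in $A$. If each $f_j$ vanishes $\mu_T$-almost everywhere on $B$, then so does $f$.
\end{theorem}
\begin{proof}
The weak limit $\Phi$ in \eqref{eq:Phi} vanishes almost everywhere on $\{x\in B\}$. By Lemma~\ref{lem:derivative} and induction on $|\alpha|$, so do all the countably many derivatives $\partial^\alpha\Phi$. Fix a point $(p,\xi,x)$ at which they all vanish. For each $N$, the function
\[
(t_0,\ldots,t_N)\longmapsto\Phi(t_0,\ldots,t_N,p_{N+1},p_{N+2},\ldots;\xi,x)
\]
is holomorphic in the open unit polydisc and has zero Taylor series at $(p_0,\ldots,p_N)$. It therefore vanishes at the origin. Every proper monomial is killed by setting $t_0=\cdots=t_N=0$ once $N$ is large. Letting $N\to\infty$ in the absolutely convergent series \eqref{eq:Phi} gives $f(x)=0$.
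\end{proof}

\begin{corollary}\label{cor:mult}
For every choice of blocks and every well-founded tree $T$, we have $\mu_T\in U_1^\perp\subset U^\perp$.
\end{corollary}
\begin{proof}
Let $E$ be compact with $\mu_T(E)>0$. The functions in $A$ that vanish $\mu_T$-almost everywhere on $E$ form a subspace which contains $I(E)$ but not $1$. It is weak-star closed by Theorem~\ref{thm:closed} and the Banach--Dieudonn\'e theorem. By the Hahn--Banach theorem, a nonzero pseudofunction annihilates it. Hence $E\notin U_1$.
\end{proof}

\section{Blocks that produce sets of uniqueness}\label{sec:blocks}
We now construct blocks which look like ordinary Riesz products to any bounded number of characters, but which are concentrated where a function of bounded norm vanishes.

\begin{lemma}\label{lem:block}
For $0<\varepsilon<1$ there are integers $1\le N<D$, a block $W$ on $\T^D$, an open set $O\subset\T^D$ and a function $g\in A(\T^D)$ such that:
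\begin{enumerate}
\item[(a)] $\sup_m|\widehat W(m)-\widehat{W^0}(m)|\le\varepsilon$, where $W^0(y)=\prod_{l\le N}(1+\frac12\cos2\pi y_l)$;
\item[(b)] $g=0$ on $O$, and $\int_OW>1-\varepsilon$;
\item[(c)] $\int g=1$ and $\|g\|_A\le6$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix an integer $M>2/\varepsilon$ and a closed arc $J$ of length $\theta=\varepsilon/(2M)$. We take $D=N+M$, with $N$ large in terms of $\varepsilon$.

\emph{A locally constant sum.} Let $\kappa=(1+\frac12\cos2\pi y)\dd y$ and $c_0(y)=1-4\cos2\pi y$. Then
\[
\int c_0\dd\kappa=0,\qquad\int c_0\dd y=1,\qquad\|c_0\|_A=5.
\]
For an integer $Q$, let $c$ be the continuous function which equals $c_0(l/Q)$ on each interval $[l/Q,(l+1-N^{-2})/Q]$ and is affine between these intervals. Let $O_1$ be the union of their interiors. We have $|c|\le5$, $\|c-c_0\|_\infty=O(1/Q)$ and $\|c'\|_\infty=O(N^2)$. Applying \eqref{eq:lip} with the splitting point $Q$, we can fix $Q$ so large that $\|c-c_0\|_A\le1/N$.

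Put $\Sigma(y)=\sum_{l\le N}c(y_l)$ on $\T^N$, and
\[
O_2=\{y\in O_1^N:|\Sigma(y)|<N^{2/3}\}.
\]
The second moment of $\Sigma$ under $\kappa^N$ is at most $25N+1$, and $\kappa(\T\setminus O_1)\le2N^{-2}$. Thus $\kappa^N(O_2)>1-\varepsilon/2$ for large $N$. On the open set $O_2$, the function $\Sigma$ is locally constant and takes a finite set $\mathcal V$ of values.

\emph{Cancelling the sum.} Choose a continuous piecewise affine function $\psi$ supported in $J$, with $|\psi|\le N^{2/3}$ and $|\psi'|\le8N^{2/3}/\theta$, which equals $-v$ near some point $z(v)$ for every $v\in\mathcal V$. To obtain it, move from $0$ to $N^{2/3}$, then to $-N^{2/3}$, and back to $0$ at the maximal slope. This uses half of $J$, and the other half accommodates pauses at the required levels. By \eqref{eq:lip}, $\|\psi\|_A\le10N^{2/3}/\theta$. On $\T^N\times\T^M$ put
\[
f(y,z)=\Sigma(y)+\sum_{l\le M}\psi(z_l).
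\]
Then $\int f=N+O_\varepsilon(N^{2/3})$ and $\|f\|_A\le5N+O_\varepsilon(N^{2/3})$. So $g=f/\int f$ satisfies (c) for large $N$. Let $O$ be the interior of its zero set.

\emph{The density.} Choose independently $y$ with law $\kappa^N$ and an index $l$ uniform in $\{1,\ldots,M\}$. Put $z_l=z(\Sigma(y))$ if $y\in O_2$, and $z_l=0$ otherwise. Choose the other coordinates of $z$ independently and uniformly. Let $\nu$ be the law of $(y,z)$.

If $y\in O_2$ and the other coordinates lie outside $J$, then $(y,z)\in O$. Hence $\nu(O)>1-\varepsilon/2-M\theta=1-\varepsilon$. At frequencies $(m,0)\in\Z^N\times\Z^M$, the coefficients of $\nu$ and $W^0$ agree. At $(m,m')$ with $m'\ne0$, the coefficient of $W^0$ is zero. That of $\nu$, conditionally on $l$, is zero unless $m'$ is supported by $\{l\}$. Therefore $|\widehat\nu-\widehat{W^0}|\le1/M<\varepsilon/2$ everywhere.

Let $W$ be the convolution of $\nu$ with a product of Fej\'er kernels. It is a block. If the kernels have large degree, then (a) holds because $W^0$ has finite spectrum, and (b) holds because $O$ is open.
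\end{proof}

For the rest of this section, let $W_i,W_i^0,O_i,g_i$ be given by Lemma~\ref{lem:block} with $\varepsilon=2^{-i}$, and let $N_i$ be the corresponding integer $N$. Choose a continuous function $0\le\omega_i\le1$ with compact support $Z_i\subset O_i$ and $\int\omega_iW_i>1-2^{-i}$. Choose a trigonometric polynomial $\chi_i$ with
\[
1-\omega_i\le\chi_i\le1-\omega_i+2^{-i}.
\]
Take $R_i$ as in Section~\ref{sec:riesz}, with $R_i\ge\deg\chi_i$, and so large that the coefficients of $g_i$ with $|m|_\infty>R_i$ have total modulus at most $2^{-i}$. Then choose the frequencies by \eqref{eq:lac}.

\begin{lemma}\label{lem:U}
Let $\Gamma\subset\N$ be infinite. The compact sets
\[
E(\Gamma,N)=\{x\in\T:q_ix\in Z_i\text{ for all }i\in\Gamma\text{ with }i\ge N\}\qquad(N\in\N)
\]
belong to $U$. If $\Gamma\subset\Lambda$, their union carries $\rho_\Lambda$.
\end{lemma}
\begin{proof}
For $i\in\Gamma$ with $i\ge N$, the function $g_i(q_ix)$ belongs to $J(E(\Gamma,N))$ and has norm at most $6$. By \eqref{eq:far}, it is the sum of $1$, terms with frequencies of modulus greater than $L_i$, and a remainder of norm at most $2^{-i}$. It therefore tends to $1$ weak-star. Multiplying by $\e(nx)$, we see that a pseudofunction annihilating $J(E(\Gamma,N))$ has all coefficients zero.

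Next, $\chi_i\ge0$ everywhere and $\chi_i\ge1$ outside $Z_i$. For $i\in\Lambda$, formula \eqref{eq:marg} gives $\rho_\Lambda\{x:q_ix\notin Z_i\}\le\int\chi_iW_i\le2^{1-i}$. Apply the Borel--Cantelli lemma.
\end{proof}

\begin{proposition}\label{prop:full}
Let $\Lambda\subset\N$, let $\nu\ll\rho_\Lambda$ be a finite positive measure, and let $(n^j)$ be quasi-independent in $\Z^d$. Then
\begin{equation}\label{eq:dominate}
\liminf_j\int\varphi(n^jx)\dd\nu(x)\ge2^{-d}\nu(\T)\int\varphi\dd\Leb^d
\end{equation}
for every continuous $\varphi\ge0$ on $\T^d$. In particular, $\rho_\Lambda\in\HH^\perp$.
\end{proposition}
\begin{proof}
By approximation in $C(\T^d)$ and in $L^1(\rho_\Lambda)$, we may assume that $\nu=h\rho_\Lambda$, and that $\varphi$ and $h$ are nonnegative trigonometric polynomials. Let $K$ exceed $d$ and both degrees.

Form a random set $X$ by selecting independently, with probability $1/2$, each place $(i,l)$ with $i\in\Lambda$, $i\ge K$ and $l\le N_i$. Let $\rho^X$ be the Riesz product with the factors $W_i(q_ix)$ for $i\in\Lambda$, $i<K$, and $1+\cos2\pi q_{i,l}x$ for $(i,l)\in X$. The average of $\rho^X$ is obtained from $\rho_\Lambda$ by replacing $W_i$ with $W_i^0$ for $i\ge K$. By \eqref{eq:riesz} and Lemma~\ref{lem:block}(a), this changes each coefficient by at most $2^{1-K}$. Thus
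\begin{equation}\label{eq:erase}
\int\varphi(n^jx)h\dd\rho_\Lambda\ge\EE\int\varphi(n^jx)h\dd\rho^X-2^{1-K}\|\varphi\|_A\|h\|_A .
\end{equation}
Also $\int h\dd\rho^X=\int h\dd\rho_\Lambda$, since $|[a]|\le K$ implies $a_{\ge K}=0$ by Lemma~\ref{lem:sep}.

Consider the $a\in\DD$ with $|[a]-m\cdot n^j|\le K$ for some $m$ with $0<|m|_\infty\le K$. For large $j$, quasi-independence forces all their tails $a_{\ge K}$ to be nonzero. By Lemma~\ref{lem:rank}, these tails span a space of dimension at most $d$. Hence there are at most $d$ places, all with $i\ge K$, such that each tail is nonzero at one of them.

With probability at least $2^{-d}$, the set $X$ avoids these places. Then $\widehat{\rho^X}([a])=0$ for all these $a$, so only the constant term of $\varphi$ contributes, and
\[
\int\varphi(n^jx)h\dd\rho^X=\nu(\T)\int\varphi\dd\Leb^d.
\]
For all other $X$ the integral is nonnegative. Letting $j\to\infty$ and then $K\to\infty$ in \eqref{eq:erase} proves \eqref{eq:dominate}.

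Finally, let $E\in H^{(d)}$. Take $\nu=\rho_\Lambda|_E$ and a nonzero $\varphi\ge0$ supported in the open set missed by all $n^jE$. Then \eqref{eq:dominate} gives $\rho_\Lambda(E)=0$.
\end{proof}

\section{The complexity of the polar}\label{sec:completion}
For $T\in\Tr$, let $T^*$ consist of the root and all sequences $k^\frown s$ with $k\in\N$ and $s\in T$. The map $T\mapsto T^*$ is continuous and preserves well-foundedness.

Suppose that $T$ has an infinite branch. Its copies give pairwise disjoint infinite sets $\Gamma_k\subset T^*$, $k\in\N$, each consisting of the nonroot nodes of a branch. Given $p$, the events $\Gamma_k\subset\Lambda_{T^*}(\xi)$ are independent. Each has probability
\[
\prod_{u\in\Gamma_k}p_{u^-}\ge\prod_{i\ge0}(1-2^{-i-1})>0.
\]
Consequently,
\begin{equation}\label{eq:branch}
\text{almost surely, }\ \Gamma_k\subset\Lambda_{T^*}(\xi)\ \text{ for some }k.
\end{equation}

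\begin{proof}[Proof of Theorem~\ref{thm:main}]
Use the blocks of Section~\ref{sec:blocks} and put $\mathfrak m(T)=\mu_{T^*}$. This map is continuous. Each value is a mixture of the measures $\rho_\Lambda$, so it lies in $\HH^\perp$ by Proposition~\ref{prop:full}. Assertion (i) is Corollary~\ref{cor:mult}. If $T$ has an infinite branch, then \eqref{eq:branch} and Lemma~\ref{lem:U} show that $\mathfrak m(T)$ is carried by $\bigcup_{k,N}E(\Gamma_k,N)$. This proves (ii).

If $\mathcal B\supset U^\perp$ is analytic, then $\mathfrak m^{-1}(\mathcal B)$ is an analytic set containing all well-founded trees. It must also contain a tree $T$ with an infinite branch, and $\mathfrak m(T)$ is the required member of $\mathcal B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:range}]
Take $D_i=1$, $W_i=F_{4^i}$ and $R_i=4^i$. For $i\in\Lambda$, formula \eqref{eq:marg} gives
\[
\int|\e(q_ix)-1|^2\dd\rho_\Lambda\le2\cdot4^{-i}.
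\]
If $\Gamma\subset\Lambda$ is infinite, Markov's inequality and the Borel--Cantelli lemma show that $\rho_\Lambda$ is carried by the union of the Dirichlet sets
\[
\{x:|\e(q_ix)-1|^2\le2^{-i}\text{ for all }i\in\Gamma\text{ with }i\ge N\}\qquad(N\in\N).
\]
By \eqref{eq:branch}, $\mu_{T^*}$ is carried by countably many Dirichlet sets whenever $T$ has an infinite branch. Together with Corollary~\ref{cor:mult}, this shows that $\mu_{T^*}\in\mathcal A^\perp$ if and only if $T$ is well-founded. So $\mathcal A^\perp$ is $\mathbf\Pi^1_1$-hard.

The function $(\mu,E)\mapsto\mu(E)$ is Borel, so the polar of an analytic family is coanalytic. The families $H^{(d)}$ and $\HH$ are analytic by their definitions. They contain the Dirichlet sets and are contained in $U$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lim}]
For each $d$, fix a countable set of blocks that is weak-star dense among the probability measures on $\T^d$. Choose the $W_u$ so that each of these blocks occurs at infinitely many children of every node. Let $T$ be the tree of sequences of length at most two. Then $\mu=\mu_T$ belongs to $U^\perp$ by Corollary~\ref{cor:mult}.

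We claim that $\Lim(\mu)$ contains every probability measure $\lambda$ on $\T^d$ with $\lambda\ge c\Leb^d$ for some $c>0$. Choose $i\in\Ch(0)$ so large that $\bar p=\EE p_i$ exceeds $1-c$. Then $\lambda=\bar p\lambda'+(1-\bar p)\Leb^d$ for a probability measure $\lambda'$. Take distinct children $u_j$ of $i$ with $D_{u_j}=d$ and $W_{u_j}\to\lambda'$ weak-star. The vectors $q_{u_j}$ are quasi-independent by \eqref{eq:far}. Let $\nu\ll\mu$ be the law of $x$ conditioned on $\xi_i=1$. For fixed $m\ne0$ and large $j$, formula \eqref{eq:cond} gives
\[
\widehat\nu(m\cdot q_{u_j})=\bar p\,\widehat W_{u_j}(m)\longrightarrow\widehat\lambda(m).
\]
This proves the claim.

Now let $\rho$ be the product $\rho_\N$ formed with the blocks and frequencies of Section~\ref{sec:blocks}, and put $\widetilde\mu=(\mu+\rho)/2$. By Lemma~\ref{lem:U}, $\widetilde\mu\notin U^\perp$. Clearly $\Lim(\mu)\subset\Lim(\widetilde\mu)$. Conversely, suppose that $\nu\ll\widetilde\mu$ is not absolutely continuous with respect to $\mu$. Its singular part is then nonzero and absolutely continuous with respect to $\rho$. By Proposition~\ref{prop:full}, every limit distribution arising from $\nu$ dominates a positive multiple of Lebesgue measure. It belongs to $\Lim(\mu)$ by the claim.
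\end{proof}

\begin{remark}
The initial segments of a coanalytic rank are Borel. The proof of Theorem~\ref{thm:range} therefore shows that every coanalytic rank on $(H^{(1)})^\perp$ or on $\HH^\perp$ is unbounded in $\omega_1$ already on the subset $U^\perp$.
\end{remark}

\begin{remark}\label{rem:open}
The definition of $U^\perp$ gives only the upper bound $\mathbf\Pi^1_2$. We have not decided whether $U^\perp$ is coanalytic, nor whether it is the polar of some analytic subfamily of $U$. The randomness of the parameters is essential to our proof of Theorem~\ref{thm:closed}. In particular, the argument does not decide whether an ordinary Riesz product with constant nonzero coefficients belongs to $U^\perp$.
\end{remark}

\end{document}
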